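\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\st}{st}

\title[The angle-deformation theorem]{A short proof of the angle-deformation theorem for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquis and M\"uhlherr proved that a Coxeter generating set made of reflections of a Coxeter system $(W,R)$ can be turned, by angle-deformations, into one which is sharp-angled with respect to $R$. We give a short proof from textbook facts on Coxeter groups. A count of mirrors in a dihedral group replaces the rigidity theorems used in the original proof, and all deformations are constructed by a single induction on the rank.
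\end{abstract}

\maketitle

\section{Introduction}

A subset $R$ of a group $W$ is a \emph{Coxeter generating set} if $(W,R)$ is a Coxeter system; only finite such sets occur in this paper. Fix one, write $R^W$ for its set of reflections, and consider a second Coxeter generating set $S\subseteq R^W$. An \emph{edge} of $S$ is a two-element subset generating a finite group. An edge is \emph{sharp-angled} with respect to $R$ if it is conjugate to a subset of $R$, and $S$ is \emph{sharp-angled} if all its edges are.

In his programme for the isomorphism problem \cite{Mu}, M\"uhlherr conjectured that $S$ can always be made sharp-angled by an automorphism of $W$. Ratcliffe and Tschantz \cite{RT} and, independently, Grassi (see \cite{MM}) showed that subsets of type $H_3$ can prevent this. Marquis and M\"uhlherr \cite{MM} then replaced automorphisms by \emph{$J$-deformations}, which change the angle at one edge $J$ and preserve the other edges up to conjugacy. They also singled out, by a condition on the diagram, the \emph{$\Delta$-edges} along which this can be done. These notions are recalled in Definitions \ref{defdef} and \ref{deltadef}. Their results are the following, the second being the main one.

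\begin{thm}[Marquis--M\"uhlherr]\label{thm1}
Suppose that $R$ and $S\subseteq R^W$ are Coxeter generating sets of $W$ and that no subset of $S$ has type $H_3$. Then some automorphism of $W$ maps $S$ to a set which is sharp-angled with respect to $R$.
\end{thm}

\begin{thm}[Marquis--M\"uhlherr]\label{thm2}
Suppose that $R$ and $S\subseteq R^W$ are Coxeter generating sets of $W$. Then there are Coxeter generating sets $S=S_0,S_1,\dots,S_k$ of $W$ such that $S_k$ is sharp-angled with respect to $R$ and, for $1\le i\le k$, the set $S_i$ is obtained from $S_{i-1}$ by a $J_i$-deformation, where $J_i$ is a $\Delta$-edge of $S_{i-1}$.
\end{thm}

Theorem \ref{thm2} is one of the ingredients in Fioravanti's recent solution of the isomorphism problem \cite{Fi}, where it is quoted from \cite{MM}. We know of no other proof in the general case. The purpose of this paper is to give a short and elementary one. As in \cite{MM}, there are two things to show.

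The first is that an edge $J$ which is not sharp-angled is a $\Delta$-edge. The sets $S$ and $R$ put two different cyclic orders on the reflections of $\gen J$. The reflections whose walls meet a given connected union of walls form an interval for both orders, and very few sets have this property. All the conditions defining a $\Delta$-edge follow from this observation.

The second is that a $\Delta$-edge $J$ can be deformed. We take a \emph{maximal} irreducible spherical set $K\supseteq J$. Then $W$ is an amalgam of $\gen K\times\gen{K^\perp}$ and of subgroups which each omit a generator in $K$. We deform $K$, deform the other subgroups by induction, and glue. When $K$ has type $H_3$ or $H_4$, its new generators are simply the reflections in the walls of a chamber of the Galois conjugate representation. Like the construction in \cite{MM}, this one is effective and depends only on the diagram of $S$ and the new generators of $\gen J$.

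\subsection*{Remarks}

\noindent
{\bf 1.} For the first step, \cite{MM} relies on the rigidity theorems of Caprace--M\"uhlherr \cite{CM} and Charney--Davis \cite{CD}, and on the theorem of Deodhar and Dyer on reflection subgroups. For the second, it uses identities between explicit words in $H_3$ and $H_4$, an auxiliary `mirror' Coxeter system, and separate constructions for `tame' and `wild' vertices. None of these is needed here, and no result of \cite{MM} is assumed.

\smallskip\noindent
{\bf 2.} Several ideas are borrowed. From \cite{MM} we take the two-step plan, the notion of flexibility, the gluing of deformations along amalgams, and the device of moving $J$ by conjugation to the far end of an $H_3$ or $H_4$ diagram. The closest precedent for our induction is the treatment of chordal diagrams in \cite[\S4]{RT}, which inducts on the rank while controlling all 2-spherical subsets. The local sets of Section \ref{secexist} are a larger family which makes such an induction work without chordality; a similar enlargement serves a different purpose in \cite{Fi}. Arguments with chains of intersecting walls are familiar from work on rigidity, such as \cite{MW} and \cite{CP}. The reflection-preserving automorphisms of $H_3$ and $H_4$ are described by Franzsen and Howlett \cite{FH}, who also treat 2-spherical systems with a finite parabolic subgroup of corank one, the situation of Proposition \ref{spherical}. The link between such automorphisms and Galois conjugation is established in general by Marin and Michel \cite{MaMi}.

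\smallskip
Sections \ref{secprel}--\ref{secdelta} contain standard facts, the definitions and a gluing lemma. The first step is carried out in Section \ref{secsharp}, and the second in Sections \ref{secfinite} and \ref{secexist}. Both theorems are deduced in Section \ref{secproof}.

\section{Preliminaries}\label{secprel}

In this section and the next two, $(W,S)$ is any Coxeter system.

\subsection{Diagrams and flexibility}

We write $m_{xy}$ for the order of $xy$. The graph $\Gamma(S)$ has vertex set $S$, and its edges are the edges $\{x,y\}$ of $S$, labelled by $m_{xy}$. The words \emph{neighbour} and \emph{connected} refer to this graph, and $\st(v)$ consists of $v$ and its neighbours. A set $K\subseteq S$ is \emph{spherical} if $\gen K$ is finite, \emph{2-spherical} if any two of its elements are neighbours, and \emph{irreducible} if it is not a disjoint union of two non-empty commuting sets. We put
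\begin{align*}
K^\perp&:=\{x\in S\mid m_{xk}=2\text{ for all }k\in K\},\\
K^\infty&:=\{x\in S\mid m_{xk}=\infty\text{ for some }k\in K\}.
\end{align*}
Following \cite{MM}, a spherical set $K$ is \emph{flexible} if, for each connected component $L$ of $K^\infty$, some element of $K$ has no neighbour in $L$.

\subsection{The geometric representation}

Let $V_S$ be the real vector space with basis $(\alpha_x)_{x\in S}$ and bilinear form $(\alpha_x,\alpha_y)=-2\cos(\pi/m_{xy})$, where $\pi/\infty=0$. The generator $x$ acts by $v\mapsto v-(v,\alpha_x)\alpha_x$. The \emph{root} of the reflection $wxw^{-1}$ is $w\alpha_x$; it is defined up to sign. For $F\subseteq S$, let $V_F$ be the span of the $\alpha_x$ with $x\in F$. Besides the classification of finite Coxeter groups, we use the following facts; see \cite[Ch.~V]{Bo}, \cite[Ch.~1, 5, 6]{Hu} and \cite[App.~D]{Da}.

\begin{itemize}
\item[(G1)] $W$ embeds as a discrete subgroup of $GL(V_S)$. For $F\subseteq S$, the pair $(\gen F,F)$ is a Coxeter system, and a reflection lies in $\gen F$ exactly when its root lies in $V_F$. If $W$ is finite, then $\gen F$ is the pointwise stabiliser of the orthogonal complement of $V_F$.
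\item[(G2)] The interior $U_S$ of the Tits cone is a non-empty, open, convex, $W$-invariant subset of the dual of $V_S$. The stabiliser of any point of $U_S$ is conjugate to $\gen F$ for some spherical $F\subseteq S$.
\item[(G3)] In a finite Euclidean reflection group, call the set of reflections in the walls of a chamber a \emph{base}. Bases are Coxeter generating sets, and any two are conjugate. The pointwise stabiliser of a subspace is a reflection group, and each of its bases extends to a base of the whole group.
\end{itemize}

The \emph{wall} of a reflection of $W$ is its fixed set in $U_S$, which is convex. We say that two reflections \emph{meet} if they generate a finite group.

\begin{lemma}\label{basic}
\begin{itemize}
\item[a)] Reflections whose roots have a positive definite Gram matrix generate a finite group.
\item[b)] Distinct reflections with roots $\beta,\gamma$ meet if and only if $|(\beta,\gamma)|<2$.
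\item[c)] Two reflections meet if and only if their walls intersect.
\item[d)] A real symmetric tridiagonal matrix with diagonal entries $2$ and all other entries in $[-1,1]$ is positive definite.
\end{itemize}
\end{lemma}

\begin{proof}
In a), let $E$ be the span of the roots. Then $V_S=E\oplus E^\perp$, and the group is a discrete subgroup of the compact group $O(E)$. This also gives one implication in b); the other is the Cauchy--Schwarz inequality for a Euclidean inner product invariant under the two reflections. For c), use (G2) and the fact that a finite group fixes the barycentre of any of its orbits in $U_S$. In d), the quadratic form is at least $x_1^2+x_n^2+\sum_{i<n}(|x_i|-|x_{i+1}|)^2$.
\end{proof}

\section{Angle-deformations}\label{secdef}

Let $J=\{r,s\}$ be an edge of $S$, and let $\omega\in\gen J$ be such that $J^*:=\{\omega r\omega^{-1},s\}$ generates $\gen J$.

\begin{definition}[\cite{MM}]\label{defdef}
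A map $\delta\colon S\to W$ is an \emph{$(r,s,\omega)$-deformation} if
\begin{itemize}
\item[AD1)] $\delta(S)\subseteq S^W$;
\item[AD2)] $\delta(r)=\omega r\omega^{-1}$ and $\delta(s)=s$;
\item[AD3)] $(W,\delta(S))$ is a Coxeter system;
\item[AD4)] some bijection from the edges of $S$ to the edges of $\delta(S)$ takes $J$ to $J^*$ and every other edge to a conjugate of itself.
\end{itemize}
Such a map, for any $\omega$, is called a \emph{$J$-deformation}.
\end{definition}

We shall check AD4) by counting. Write $[E]$ for the $W$-conjugacy class of a finite set $E\subseteq W$, and work in the free abelian group on these classes. If $X$ is a Coxeter generating set of a subgroup of $W$, let $e(X)$ be the sum of the $[E]$, where $E$ runs over the singletons and the edges of $X$. Put
$$\varepsilon:=[J^*]-[J].$$

\begin{lemma}\label{criterion}
Let $S'$ be a Coxeter generating set of $W$ with $J^*\subseteq S'$ and $e(S')=e(S)+\varepsilon$. Then $S'=\delta(S)$ for an $(r,s,\omega)$-deformation $\delta$.
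\end{lemma}

\begin{proof}
Each conjugacy class occurs equally often among the edges of $S$ other than $J$ and among the edges of $S'$ other than $J^*$. This is AD4). Likewise, some bijection $S\setminus J\to S'\setminus J^*$ takes each element to a conjugate of itself. Extend it to $S$ by AD2).
\end{proof}

The next lemma is the usual principle behind diagram twisting; compare \cite{BMMN} and \cite[\S3]{RT}.

\begin{lemma}\label{glue}
Let $X=X_0\cup X_1\cup\dots\cup X_n\subseteq S$. Assume that each edge of $X$ lies in one of these $n+1$ sets and that $X_k\cap X_l\subseteq X_0$ for $k\ne l$. Let $Y_k$ be a Coxeter generating set of $\gen{X_k}$ for $0\le k\le n$. For $k\geq1$, let $B_k\subseteq Y_k$ generate $\gen{X_0\cap X_k}$, and let $w_k\in\gen{X_0}$ satisfy $w_kB_kw_k^{-1}\subseteq Y_0$. Then
$$Y:=Y_0\cup\bigcup_{k\ge1}w_kY_kw_k^{-1}$$
is a Coxeter generating set of $\gen X$, and $\Gamma(Y)$ is obtained by gluing each $\Gamma(Y_k)$ to $\Gamma(Y_0)$ along the map $b\mapsto w_kbw_k^{-1}$, $b\in B_k$. In particular,
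$$e(Y)=e(Y_0)+\sum_{k\ge1}\bigl(e(Y_k)-e(B_k)\bigr).$$
\end{lemma}

\begin{proof}
Let $W'$ be the Coxeter group defined by the glued graph, and let $\theta\colon W'\to\gen X$ send each generator to the corresponding element of $Y$. Let $G$ be any group. A homomorphism $f\colon\gen X\to G$ amounts to a family of homomorphisms $f_k\colon\gen{X_k}\to G$ with $f_k(a)=f_0(a)$ for $a\in\gen{B_k}$. A homomorphism $g\colon W'\to G$ amounts to a family $g_k\colon\gen{X_k}\to G$ with $g_k(a)=g_0(w_kaw_k^{-1})$ for $a\in\gen{B_k}$. In these terms $f\mapsto f\circ\theta$ is given by $g_0=f_0$ and $g_k=f_0(w_k)\,f_k\,f_0(w_k)^{-1}$. This is a bijection for every $G$, so $\theta$ is an isomorphism.
\end{proof}

\section{$\Delta$-edges}\label{secdelta}

Let $J$ be an edge of $S$ with label $m\ge5$; no other edges will need to be deformed. From now on, $\K$ denotes the set of irreducible 2-spherical subsets of $S$ containing $J$.

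If $K\in\K$ is spherical, then either $K=J$, or $m=5$ and $K$ has type $H_3$ or $H_4$. We number its elements $s_1,\dots,s_n$ along the Coxeter diagram. Thus $J=\{s_1,s_2\}$, the edges $\{s_i,s_{i+1}\}$ with $i\ge2$ have label $3$, and all other pairs commute.

\begin{definition}\label{deltadef}
A \emph{bypass} of a spherical set $K\in\K$ is a connected subset of $K^\infty$ which contains a neighbour of $s_n$ and a common neighbour of $s_1,\dots,s_{n-1}$. The edge $J$ is a \emph{$\Delta$-edge} if every $K\in\K$ is spherical and has no bypass.
\end{definition}

\noindent
{\bf Remark:} This puts into words the definition in \cite[\S8.3]{MM}, which forbids four configurations (DE1)--(DE4). The first is a non-spherical member of $\K$. A minimal bypass is a chordless path in which the first vertex is the only neighbour of $s_n$ and the last is the only common neighbour of $s_1,\dots,s_{n-1}$. Together with $K$, it forms the configuration (DE2), (DE3) or (DE4), for $n=2,3,4$ respectively. Conversely, the path in each of these configurations is a bypass.

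\begin{lemma}\label{flexible}
If $J$ is a $\Delta$-edge, then every $K\in\K$ is flexible.
\end{lemma}

\begin{proof}
The set $I:=K\setminus\{s_n\}$ is flexible: trivially if $n=2$, and by induction on $n$ otherwise. Suppose that a component $L$ of $K^\infty$ contains a neighbour of each element of $K$. Since $L$ is connected and $I$ is flexible, $L\not\subseteq I^\infty$. So $L$ contains a common neighbour of the elements of $I$ and is a bypass, a contradiction.
\end{proof}

\section{Edges which are not sharp-angled}\label{secsharp}

Here $R$ and $S\subseteq R^W$ are Coxeter generating sets of $W$, and $J=\{r,s\}$ is an edge of $S$ with label $m$.

Note that $S^W=R^W$. Indeed, for $a\in R$ there is a homomorphism $W\to\{\pm1\}$ which is $-1$ on the conjugates of $a$ and $1$ on the rest of $R^W$, and it cannot be trivial on $S$. So each reflection has a root in both $V_S$ and $V_R$, and a wall in both $U_S$ and $U_R$. Whether two reflections meet depends only on the group $W$.

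\subsection{Two cyclic orders}

The reflections in $\gen J$ are the elements $t_i:=(sr)^ir$ with $i\in\mathbb Z/m$. The following fact is well known (compare \cite[App.~A]{CP}).

\begin{lemma}\label{ranktwo}
There is $\omega\in\gen J$ such that $J^*=\{\omega r\omega^{-1},s\}$ generates $\gen J$ and is conjugate to a subset of $R$.
\end{lemma}

\begin{proof}
The subspace $Z$ fixed by $J$ in the dual of $V_R$ has codimension $2$ and intersects $U_R$. As $W$ is countable, there is $p\in Z\cap U_R$ such that every reflection fixing $p$ fixes $Z$ pointwise. By (G2), the stabiliser of $p$ is generated by a conjugate $B$ of a subset of $R$. The roots of $B$ in $V_R$ are linearly independent and vanish on $Z$, and $J\subseteq\gen B$. Hence $|B|=2$.

In $V_S$, the plane spanned by the roots of $B$ contains $(w-1)V_S$ for all $w\in\gen B$. It therefore equals $V_J$, and $\gen B=\gen J$ by (G1). So $B=\{t_j,t_{j+k}\}$ with $k$ prime to $m$. Whatever the parity of $m$, one element of $B$ is $\gen J$-conjugate to $s$ and the other to $r$. The lemma follows.
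\end{proof}

\emph{For the rest of this section, $J$ is not sharp-angled.} Write $J^*=\{t_1,t_{1+k}\}$, where $k$ is a unit of $\mathbb Z/m$. All pairs $\{t_i,t_{i+1}\}$ are conjugate to $J$, so $k\ne\pm1$. Consequently
$$m=5\quad\text{or}\quad m\ge7.$$
In each of $V_S$ and $V_R$, the roots of $J$ span a Euclidean plane on which $\gen J$ acts with $m$ mirrors. Their cyclic order is $t_0,t_1,t_2,\dots$ for $V_S$, and $t_0,t_k,t_{2k},\dots$ for $V_R$. In particular, if $m=5$, the roots of $r$ and $s$ in $V_R$ have inner product $\pm2\cos(2\pi/5)$.

\begin{lemma}\label{count}
Let $E$ be a conjugate of $J$, and let $L\subseteq S$ be connected. Then the number of reflections in $\gen E$ which meet some element of $L$ is at most $1$ or at least $m-1$.
\end{lemma}

\begin{proof}
Write $E=w^{-1}Jw$, and let $N$ be the set of those $i\in\mathbb Z/m$ for which $t_i$ meets an element of $wLw^{-1}$. Suppose that $2\le|N|\le m-2$.

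By Lemma \ref{basic}~c), the union of the walls of $wLw^{-1}$ in $U_S$ is connected. Restricting linear forms to $V_J$ maps it onto a connected subset of a plane, which intersects the mirror of $t_i$ exactly when $i\in N$. This subset misses some mirror, so it lies in an open half-plane, and there its polar angles form an interval. Hence $N$ is an interval for the cyclic order $0,1,2,\dots$. The same argument in $U_R$ shows that $N$ is an interval for the cyclic order $0,k,2k,\dots$, so that $|(N+k)\setminus N|=1$.

These properties survive translating $N$, replacing $N$ by its complement, and replacing $k$ by $-k$. We may thus assume that $N=\{1,\dots,l\}$, with $2\le l\le m/2$ and $2\le k\le m/2$. But then both $l+k-1$ and $l+k$ lie in $(N+k)\setminus N$.
\end{proof}

\subsection{Some conjugates of $J$}

Let $K=\{s_1,\dots,s_n\}\in\K$ be spherical. Put $\alpha_i:=\alpha_{s_i}\in V_S$ and $\lambda:=2\cos(\pi/m)$. Define $\rho_1:=s_1$ and $\rho_i:=s_i\rho_{i-1}s_i$. The root of $\rho_i$ is
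$$\beta_i=\alpha_1+\lambda(\alpha_2+\dots+\alpha_i).$$
The pairs $E_i:=\{\rho_i,s_{i+1}\}$, $1\le i<n$, are all conjugate to $E_1=J$, because $s_{i+1}s_{i+2}$ conjugates $E_i$ to $E_{i+1}$. Since $(\beta_i,\alpha_{i+1})=-\lambda$, the reflections in $\gen{E_i}$ have roots
\begin{equation}\label{roots}
a_j\beta_i+a_{j-1}\alpha_{i+1}\quad(1\le j\le m),\qquad\text{where } a_j:=\frac{\sin(j\pi/m)}{\sin(\pi/m)}.
\end{equation}

\begin{prop}\label{spherical}
Every member of $\K$ is spherical.
\end{prop}

\begin{proof}
Each member of $\K$ can be built from $J$ one vertex at a time inside $\K$. So let $K\in\K$ be spherical, let $x\notin K$, and assume $K\cup\{x\}\in\K$. Put
$$c_i:=-(\alpha_x,\alpha_i),\qquad p_i:=-(\alpha_x,\beta_i)=c_1+\lambda(c_2+\dots+c_i).$$
The $c_i$ lie in $\{0,1\}\cup[\sqrt2,2)$ and are not all zero.

Suppose $m\ge7$. Then $K=J$, and by symmetry we may assume $c_1\ge1$. Now $a_4\ge a_3=1+2\cos(2\pi/m)>2$. By \eqref{roots} and Lemma \ref{basic}~b), at least two reflections of $\gen J$ do not meet $x$. As $r$ and $s$ do, this contradicts Lemma \ref{count} for $L=\{x\}$.

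So $m=5$. Let $i<n$ and assume $p_i<2$. Then $x$ meets both elements of $E_i$, hence at least four reflections of $\gen{E_i}$ by Lemma \ref{count}. By \eqref{roots}, at most one of the numbers
$$\lambda p_i+c_{i+1},\qquad \lambda p_i+\lambda c_{i+1},\qquad p_i+\lambda c_{i+1}$$
is $\ge2$. The middle one is the largest, so
\begin{equation}\label{ineq}
\lambda p_i+c_{i+1}<2\qquad\text{and}\qquad p_{i+1}=p_i+\lambda c_{i+1}<2 .
\end{equation}
Since $p_1=c_1<2$, induction gives \eqref{ineq} for all $i<n$. Take $i=n-1$. Then $p_{n-1}$ and $c_n$ are less than $2/\lambda$, and $2/\lambda<\sqrt2<\lambda$. Hence $c_j=0$ for $1<j<n$, and $c_1,c_n\in\{0,1\}$. By \eqref{ineq} again, $c_1$ and $c_n$ are not both $1$.

Thus the Coxeter diagram of $K\cup\{x\}$ is a line, with all labels equal to $3$ except that of $J$. The Gram matrix of the roots of $K\cup\{x\}$ \emph{in $V_R$} is therefore tridiagonal, with entries $\pm1$ or $\pm2\cos(2\pi/5)$ next to the diagonal. By Lemma \ref{basic}~d) and a), the set $K\cup\{x\}$ is spherical.
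\end{proof}

\begin{prop}\label{isdelta}
$J$ is a $\Delta$-edge of $S$.
\end{prop}

\begin{proof}
It remains to exclude a bypass $L$ of some $K\in\K$. Let $x\in L$ be a common neighbour of $s_1,\dots,s_{n-1}$. The set $\{s_1,\dots,s_{n-1},x\}$ is spherical: this is clear if $n=2$ or if $x$ commutes with the other elements, and otherwise the set belongs to $\K$. So $x$ meets $\rho_{n-1}$. Some element of $L$ also meets $s_n$.

By \eqref{roots}, the root $\gamma$ of any other reflection in $\gen{E_{n-1}}$ has all its $n$ coordinates $\ge1$. Hence $(\alpha_z,\gamma)\le-2$ for all $z\in K^\infty$. So exactly two reflections of $\gen{E_{n-1}}$ meet an element of $L$, contrary to Lemma \ref{count}.
\end{proof}

\section{Angle-deformations of spherical sets}\label{secfinite}

The set $R$ plays no role in this section or the next. We fix a Coxeter system $(W,S)$, a $\Delta$-edge $J=\{r,s\}$ with label $m\geq5$, and a generating pair $J^*=\{\omega r\omega^{-1},s\}$ of $\gen J$, where $\omega\in\gen J$. We assume that $J^*$ is not $\gen J$-conjugate to $J$.

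\subsection{The Galois conjugate representation}

Suppose that $m=5$, and let $K\in\K$. In the basis $(\alpha_x)_{x\in K}$, the form on $V_K$ and the elements of $\gen K$ have matrices over $\mathbb Q(\sqrt5)$. Applying $\sigma\colon\sqrt5\mapsto-\sqrt5$ to all entries gives a second faithful representation $V_K^\sigma$ with an invariant form, in which each $x\in K$ is still the reflection with root $\alpha_x$. The only change in the Gram matrix is that $(\alpha_r,\alpha_s)=-2\cos(\pi/5)$ becomes $2\cos(2\pi/5)$. By Lemma \ref{basic}~d), $\gen K$ is a Euclidean reflection group on $V_K^\sigma$.

The pairs of reflections in $\gen J$ form two conjugacy classes, according as the angle between their mirrors is $\pi/5$ or $2\pi/5$. Since $J$ is not a base for $V_J^\sigma$, the pair $J^*$ is one. For each $K\ne J$ in $\K$, we choose a base of $\gen K$ for $V_K^\sigma$ and call it $K^*$. If $m>5$, then $\K=\{J\}$ and there is nothing to choose.

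\subsection{Blocks}

A \emph{block} is a set $F=K\cup C$ with $K\in\K$ and $C\subseteq K^\perp$. Here $K$ is the irreducible component of $F$ containing $J$, and we put $F^*:=K^*\cup C$. If $F\subseteq S$ does not contain $J$, we put $F^*:=F$. In both cases $F^*$ is a Coxeter generating set of $\gen F$. A subset of a block which contains $J$ is again a block.

\begin{prop}\label{block}
Let $B=K\cup C$ be a block.
\begin{itemize}
\item[a)] For each $F\subseteq B$, there is $w\in\gen K$ with $wF^*w^{-1}\subseteq B^*$.
\item[b)] $e(B^*)=e(B)+\varepsilon$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\gen K$ centralises $C$, it is enough to prove a) for $F\subseteq K=B$. For the same reason, b) will follow once we have a bijection $f\colon K\to K^*$ which takes $J$ to a $\gen K$-conjugate of $J^*$, and each singleton and each other edge to a $\gen K$-conjugate of itself. Both points are clear if $K=J$, so let $K$ be of type $H_n$ with $n\in\{3,4\}$.

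a) By (G1), $\gen F$ consists of those $w\in\gen K$ for which $(w-1)V_K\subseteq V_F$. This condition says that certain rows of the matrix $w-1$ vanish, so it is unaffected by $\sigma$. Hence $\gen F$ is the pointwise stabiliser of a subspace of $V_K^\sigma$ too. Moreover, $F^*$ is a base of $\gen F$ in this representation, as can be checked on each irreducible component of $F$. For a component containing $J$ it is the definition, and the Gram matrix of any other component is unchanged by $\sigma$. Now apply (G3).

b) The representation $V_K^\sigma$ is irreducible, as the roots $\alpha_x$ span it and cannot be split into two orthogonal families. So $K^*$ is irreducible and spherical of rank $n$. By a) it contains a conjugate of $J^*$, so it has type $H_n$. Let $f\colon K\to K^*$ be the isomorphism of diagrams.

In type $H_n$, any two vertices are conjugate, and so are any two edges with the same label. The latter is vacuous for $H_3$. In $H_4$, the longest elements of $\gen{s_2,s_3,s_4}$, $\gen{s_3,s_4}$ and $\gen{s_1,s_2}$ give, respectively,
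$$\{s_2,s_3\}\sim\{s_3,s_4\},\qquad\{s_1,s_3\}\sim\{s_1,s_4\},\qquad\{s_1,s_4\}\sim\{s_2,s_4\}.$$
If $E$ is a singleton or an edge of $K$, then $K^*$ contains a $\gen K$-conjugate of $E^*$ by a). This subset has the same type as $f(E)$, so it is $\gen K$-conjugate to $f(E)$.
\end{proof}

\section{Existence of angle-deformations}\label{secexist}

We keep the setting of Section \ref{secfinite}.

\subsection{Local sets}

To glue deformations, we need the sets along which we glue to stay in one piece during the induction. The next definition ensures this. Note that $K^\infty$ and $\st(v)$ are always taken in the whole of $S$.

\begin{definition}
Let $F\subseteq X\subseteq S$. The set $F$ is \emph{local in $X$} if, for every $K\in\K$ contained in $X$, either $F\cap K^\infty=\emptyset$ or $F\subseteq\st(v)$ for some $v\in K^\infty$.
\end{definition}

Singletons and edges of $X$ are local in $X$, since they lie in the star of each of their elements. Locality is preserved when $F$ or $X$ is made smaller, as long as $F\subseteq X$.

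\begin{lemma}\label{local}
\begin{itemize}
\item[a)] Let $K$ be maximal among the members of $\K$ contained in $X$. Then $X\setminus K^\infty$ is the block $K\cup(X\cap K^\perp)$, and it is local in $X$.
\item[b)] A local set containing $J$ is a block. Thus $F^*$ is defined for each local set $F$.
\end{itemize}
\end{lemma}

\begin{proof}
a) If $x\in X\setminus(K\cup K^\infty)$, then $K\cup\{x\}$ is 2-spherical, so $x\in K^\perp$ by maximality. This proves the first claim. Now let $I\in\K$ be contained in $X$. If $K$ has an element $v\in I^\infty$, then $K\cup K^\perp\subseteq\st(v)$. If not, then $K\cup I$ is 2-spherical, and it is irreducible because $K$ and $I$ share $J$. So $I\subseteq K$ by maximality, and $X\setminus K^\infty$ is disjoint from $I^\infty$.

b) Let $F\supseteq J$ be local, and let $K\in\K$ be maximal in $F$. No vertex $v\in K^\infty$ has $K\subseteq\st(v)$, so $F\cap K^\infty=\emptyset$. Apply a) to $F$.
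\end{proof}

\subsection{The induction}

\begin{prop}\label{induction}
For every $X\subseteq S$, the group $\gen X$ has a Coxeter generating set $X'$ with the following properties.
\begin{itemize}
\item[(1)] If $J\subseteq X$, then $e(X')=e(X)+\varepsilon$. Otherwise $X'=X$.
\item[(2)] If $F$ is local in $X$, then $F^*$ is $\gen X$-conjugate to a subset of $X'$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $|X|$, and may assume that $J\subseteq X$. Let $K$ be maximal among the members of $\K$ contained in $X$. By Lemma \ref{flexible}, $K^\infty$ is a disjoint union of sets $L_k$ ($k\in K$), where $L_k$ is a possibly empty union of components of $K^\infty$ containing no neighbour of $k$. Put
$$X_0:=X\setminus K^\infty,\qquad A_k:=X_0\setminus\{k\},\qquad X_k:=A_k\cup(X\cap L_k)\qquad(k\in K).$$
Then $X_0$ and the $X_k$ cover $X$. We have $X_0\cap X_k=A_k$, and $X_k\cap X_l\subseteq X_0$ for $k\neq l$. Furthermore,
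\begin{equation}\label{star}
X\cap\st(v)\subseteq X_k\qquad\text{for all }v\in L_k.
\end{equation}
By \eqref{star}, each set which is local in $X$ lies in $X_0$ or in some $X_k$. In particular, each edge of $X$ does.

By Lemma \ref{local}~a), $X_0$ is a block and is local in $X$. Hence $A_k$ is local in $X_k$. Since $k\notin X_k$, the induction hypothesis provides a set $X_k'$, and after conjugating it in $\gen{X_k}$ we may assume $A_k^*\subseteq X_k'$. (For $k\in J$ no conjugation is needed.) Proposition \ref{block}~a) provides $w_k\in\gen K$ with $w_kA_k^*w_k^{-1}\subseteq X_0^*$. By Lemma \ref{glue},
\begin{equation}\label{formula}
X':=X_0^*\cup\bigcup_{k\in K}w_kX_k'w_k^{-1}
\end{equation}
is a Coxeter generating set of $\gen X$, and
$$e(X')-e(X)=\bigl(e(X_0^*)-e(X_0)\bigr)+\sum_{k\in K}\Bigl(\bigl(e(X_k')-e(X_k)\bigr)-\bigl(e(A_k^*)-e(A_k)\bigr)\Bigr).$$
The first term is $\varepsilon$ by Proposition \ref{block}~b). The two differences in the $k$-th summand are both $0$ if $k\in J$, and both $\varepsilon$ if $k\notin J$. This proves (1).

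Let $F$ be local in $X$. If $F\subseteq X_0$, then (2) follows from Proposition \ref{block}~a). Otherwise $F$ lies in some $X_k$ and is local there, and (2) follows from the induction hypothesis.
\end{proof}

\begin{theorem}\label{exist}
The set $S$ admits an $(r,s,\omega)$-deformation. If no subset of type $H_3$ contains $J$, it admits one which extends to an automorphism of $W$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{induction} to $X=S$. As $J$ is local in $S$, we may conjugate $S'$ so that it contains $J^*$. Lemma \ref{criterion} gives the first assertion.

Under the additional hypothesis, $\K=\{J\}$. In \eqref{formula} we then have $X_r'=X_r$ and $X_s'=X_s$, and we may take $w_r=1$ and $w_s=\omega$. Let $\delta$ be the identity on $X_r$ and conjugation by $\omega$ on $X_s$; these maps agree on $X_r\cap X_s=J^\perp$. By Lemma \ref{glue}, $\delta$ is an isomorphism $\Gamma(S)\to\Gamma(S')$ of labelled graphs, so it extends to an automorphism of $W$. It satisfies AD1)--AD4), because each edge other than $J$ lies in $X_r$ or $X_s$.
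\end{proof}

\noindent
{\bf Remark:} The proof of Proposition \ref{induction} is a recursive algorithm which returns $X'$, and the conjugating elements in (2), as words in $S$. Apart from inspecting $\Gamma(S)$, it only requires searches in the finite groups $\gen K$ with $K\in\K$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{secproof}

Let $k$ be the number of edges of $S$ which are not sharp-angled with respect to $R$. We argue by induction on $k$, the case $k=0$ being trivial. Let $J=\{r,s\}$ be such an edge. Its label is at least $5$, and it is a $\Delta$-edge by Proposition \ref{isdelta}. Choose $\omega$ as in Lemma \ref{ranktwo}. Then $J^*$ is conjugate to a subset of $R$, hence not conjugate to $J$, and Theorem \ref{exist} yields an $(r,s,\omega)$-deformation $\delta$.

By AD1) and AD3), $S_1:=\delta(S)$ is a Coxeter generating set contained in $R^W$. By AD4), exactly $k-1$ of its edges are not sharp-angled. Applying the induction hypothesis to $S_1$ proves Theorem \ref{thm2}.

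If $S$ has no subset of type $H_3$, we can choose $\delta$ to extend to an automorphism of $W$. Then $S_1$ has no such subset either, and the same induction proves Theorem \ref{thm1}.\qed

\begin{thebibliography}{99}

\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{BMMN} N.~Brady, J.~McCammond, B.~M\"uhlherr and W.~Neumann, \emph{Rigidity of Coxeter groups and Artin groups}, Geom. Dedicata \textbf{94} (2002), 91--109.

\bibitem{CM} P.-E.~Caprace and B.~M\"uhlherr, \emph{Reflection rigidity of 2-spherical Coxeter groups}, Proc. London Math. Soc. (3) \textbf{94} (2007), 520--542.

\bibitem{CP} P.-E.~Caprace and P.~Przytycki, \emph{Twist-rigid Coxeter groups}, Geom. Topol. \textbf{14} (2010), 2243--2275.

\bibitem{CD} R.~Charney and M.~Davis, \emph{When is a Coxeter system determined by its Coxeter group?}, J. London Math. Soc. (2) \textbf{61} (2000), 441--461.

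\bibitem{Da} M.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{Fi} E.~Fioravanti, \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}, preprint, 2026, arXiv:2608.28348.

\bibitem{FH} W.~N.~Franzsen and R.~B.~Howlett, \emph{Automorphisms of nearly finite Coxeter groups}, Adv. Geom. \textbf{3} (2003), 301--338.

\bibitem{Hu} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{MaMi} I.~Marin and J.~Michel, \emph{Automorphisms of complex reflection groups}, Represent. Theory \textbf{14} (2010), 747--788.

\bibitem{MM} T.~Marquis and B.~M\"uhlherr, \emph{Angle-deformations in Coxeter groups}, Algebr. Geom. Topol. \textbf{8} (2008), 2175--2208 (description of Figure~3 corrected in 2012).

\bibitem{Mu} B.~M\"uhlherr, \emph{The isomorphism problem for Coxeter groups}, in: The Coxeter legacy, Amer. Math. Soc., 2006, 1--15.

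\bibitem{MW} B.~M\"uhlherr and R.~Weidmann, \emph{Rigidity of skew-angled Coxeter groups}, Adv. Geom. \textbf{2} (2002), 391--415.

\bibitem{RT} J.~Ratcliffe and S.~Tschantz, \emph{Chordal Coxeter groups}, Geom. Dedicata \textbf{136} (2008), 57--77.

\end{thebibliography}

\end{document}
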